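\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newcommand{\N}{\mathbb{N}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\allowdisplaybreaks

\title[Optimal error bounds for unimodal sequences]{Optimal error bounds in the asymptotic expansion for unimodal sequences, with an application to Tur\'an inequalities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $u(n)$ be the number of unimodal sequences of size $n$. Banerjee, Bringmann, and Kane bounded the error after $M$ terms of its asymptotic expansion for $n\gg(M\log M)^4$, with a constant larger than $(2M-2)!$. We prove an explicit bound for all $n$, all $M$, and all shifts. We show that it is optimal up to constant factors by determining the remainder asymptotically, uniformly in $n$ and $M$. The expansion diverges, but together with its analogues at the other roots of unity it gives $u(n)$ up to $o(1)$. As an application, we obtain the Tur\'an inequalities of every degree for $u(n)$ in an explicit and asymptotically sharp range.
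\end{abstract}
\maketitle

\section{Introduction and statement of results}

A real polynomial without non-real zeros is called \emph{hyperbolic}. The \emph{Jensen polynomials} of a sequence $a$ are $J_a^{d,n}(X):=\sum_{j=0}^d\binom dj a(n+j)X^j$. Their hyperbolicity means log-concavity at $n+1$ if $d=2$, and the higher order Tur\'an inequality at $n+1$ if $d=3$. For the partition function $p(n)$, these two cases were settled by Nicolas \cite{Ni} and DeSalvo--Pak \cite{DP}, and by Chen--Jia--Wang \cite{CJW}, respectively. Griffin--Ono--Rolen--Zagier \cite{GORZ} treated every fixed $d$ for large $n$ (see \cite{BBR} for recent work in this direction), and Larson--Wagner \cite{LW} showed that $n\ge(3d)^{24d}(50d)^{3d^2}$ suffices. Effective results of this kind rest on approximations with explicit remainders. For the asymptotic expansion of $p(n)$, such bounds were given by Banerjee--Paule--Radu--Schneider \cite{BPRS} and sharpened by Nemes \cite{Ne}.

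The number $u(n)$ of \emph{unimodal sequences} of size $n$ (with a marked peak) is given by
\[
\sum_{n\ge0}u(n)q^n=\prod_{j\ge1}\left(1-q^j\right)^{-2}\sum_{m\ge0}(-1)^mq^{\frac{m(m+1)}2}.
\]
Its asymptotic behaviour was found by Auluck \cite{Au} and Wright \cite{Wr}. Bringmann--Nazaroglu \cite{BN} proved an exact formula, from which Bridges--Bringmann \cite{BB} derived an effective five-term expansion and log-concavity. For $n\in\N$ and $s,M\in\N_0$, write
\begin{equation}\label{defR}
u(n+s)=\frac{e^{2\pi\sqrt{\frac n3}}}{8\cdot3^{\frac34}\sqrt\pi\,n^{\frac54}}\left(\sum_{m=0}^{M-1}\frac{A_s(m)}{n^{\frac m2}}+R_M(n,s)\right),
\end{equation}
where the $A_s(m)$ are the coefficients of the asymptotic expansion (see \eqref{defA}). Banerjee--Bringmann--Kane \cite[Theorem 1.1]{BBK} proved, for $M=N+2\ge5$, that $|R_M(n,0)|\le C_Nn^{-M/2}$ if $n\ge n_N$. Their constants satisfy $C_N>(2M-2)!$ and $n_N\asymp(M\log M)^4$.

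Our aim is to find the true constant and the true range. Set
\[
G_M:=\frac{\Gamma\left(M+\frac12\right)}{(\sqrt2\,\pi)^M},\qquad c_*:=\frac{3t_*^2}{\pi^2}=2.7206\ldots,
\]
where $t_*=2.9917\ldots$ is the root $t>1$ of $\sqrt6\,te^{1-t}=1$.

\begin{theorem}\label{T1}
For all $n\in\N$ and $M\in\N_0$, we have
\[
|R_M(n,0)|\le70\,G_M\,n^{-\frac M2}+45\,e^{-\pi\sqrt{\frac n3}}.
\]
In particular, $|R_M(n,0)|\le96\,G_M\,n^{-M/2}$ for $n\ge c_*M^2$.
\end{theorem}

\begin{remark}
For $M=14$, the case needed in \cite{BBK}, this gives the constant $1900$ for $n\ge534$, in place of $1.4\cdot10^{27}$ for $n\ge9.4\cdot10^9$. The shape of the bound, an algebraic plus an exponential term, is that of \cite{Ne}. The argument there relies on the convergence of the series for $p(n)$, whereas the series for $u(n)$ diverges.
\end{remark}

Theorem \ref{T1} follows from a bound for all shifts. With $\sigma:=s+\frac1{24}$, let
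\[
E(n,s):=e^{\frac{\pi\sigma}{\sqrt{3n}}},\qquad
W_M(s):=\sum_{\substack{j,l\ge0\\ j+l\le M}}\frac{2l+1}{l!\,(2j)!}\left(\pi\sqrt{2\sigma}\right)^l\left(\frac{8\pi^2\sigma}{\sqrt6}\right)^j.
\]

\begin{theorem}\label{T2}
For all $n\in\N$ and $s,M\in\N_0$, we have
\[
|R_M(n,s)|\le5.3\,E(n,s)\,W_M(s)\,G_M\,n^{-\frac M2}+43\sqrt{E(n,s)}\,e^{-\pi\sqrt{\frac n3}}.
\]
\end{theorem}

For fixed $s$, the factor $W_M(s)$ is bounded in $M$. For fixed $M$ and $s\to\infty$, both $W_M(s)G_M$ and $A_s(M)$ are asymptotic to $\sqrt\pi(\pi s/\sqrt3)^M/M!$. Since $E(n,s)$ is bounded for $n\ge s^2$, the first term has the correct order in $s$ there. In comparison, \cite[Theorem 1.2]{BBK} requires $n\ge2s^4$ and has a constant that is exponential in $\sqrt s$.

Both terms of these bounds really occur. Put $\theta:=\arctan(1/\sqrt2)$, $c_0:=\frac6\pi(\frac23)^{3/4}$, and
\[
\Omega_M(t):=\im\frac{e^{i(M+\frac12)\theta}}{1-te^{i\theta}}=\frac{\sin\left((M+\frac12)\theta\right)-t\sin\left((M-\frac12)\theta\right)}{1-2t\cos\theta+t^2}.
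\]

\begin{theorem}\label{T3}
Fix $s\in\N_0$. Uniformly for $n,M\in\N$, we have
\begin{multline*}
R_M(n,s)=-c_0G_Mn^{-\frac M2}\left(\Omega_M\!\left(\frac M{\pi\sqrt{2n}}\right)+O_s\!\left(M^{-\frac12}\right)\right)\\
+(-1)^{n+s}\sqrt{2\pi}\,e^{-\pi\sqrt{\frac n3}}\left(1+O_s\!\left(n^{-\frac12}\right)\right).
\end{multline*}
\end{theorem}

Let $C_s(M,\nu):=\sup_{n\ge\nu}n^{M/2}|R_M(n,s)|$ be the best constant on the range $n\ge\nu$.

\begin{corollary}\label{C}
Fix $s\in\N_0$ and $c>0$, and let $M\to\infty$.
\begin{enumerate}
\item We have $A_s(M)=-c_0G_M(\sin((M+\frac12)\theta)+O_s(M^{-1/2}))$. Hence $\sum_mA_s(m)n^{-m/2}$ diverges for every $n$, and no choice of cutoffs allows constants of size $o(G_M)$.
\item If $c\ge c_*$, then $C_s(M,cM^2)\asymp G_M$. If $c<c_*$, then $C_s(M,cM^2)/G_M$ grows exponentially.
\item We have $C_s(M,1)\sim6^{M/2}G_M$.
\end{enumerate}
\end{corollary}

Thus both $G_M$ and $c_*$ in Theorem \ref{T1} are best possible. We do not claim this for the numerical factors $70$, $45$, and $96$, nor for Theorem \ref{T2} when $s$ and $M$ grow together.

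The exponential term in Theorem \ref{T3} can be removed by including the other roots of unity. This gives an analogue of the formula of Hardy--Ramanujan \cite{HR}, free of integrals, which determines $u(n)$ for large $n$. Let $z_n:=\frac{\pi}{3\sqrt2}\sqrt{24n+1}$.

\begin{theorem}\label{T4}
For $n\ge2$, we have
\[
u(n)=\frac{\pi^2}{9\sqrt2\,z_n^{\frac52}}\sum_{1\le k\le z_n}k\,e^{\frac{z_n}k}\sum_{0\le m\le z_n/k}B_{k,n}(m)\left(\frac k{z_n}\right)^m+O\!\left(n^{-\frac14}\log n\right),
\]
where the $B_{k,n}(m)$, defined in \eqref{defB}, depend on $n$ only modulo $k$.
\end{theorem}

We finally return to Tur\'an inequalities. By Rolle's theorem applied to the reversed polynomial, hyperbolicity of $J_u^{d,n}$ implies that of $J_u^{d-1,n}$. So there is $D(n)\in\N\cup\{\infty\}$ such that $J_u^{d,n}$ is hyperbolic exactly for $d\le D(n)$.

\begin{theorem}\label{T5}\leavevmode
\begin{enumerate}
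\item If $n\ge3$ and
\[
3\le d\le\frac{2\pi\sqrt{n/3}}{\log n+\log\log n+10},
\]
then $J_u^{d,n}$ has $d$ distinct real zeros.
\item As $n\to\infty$, we have
\[
D(n)=\frac{2\pi\sqrt{n/3}}{\log n+\log\log n+\log\frac{12e}{\pi^2}+o(1)}.
\]
\end{enumerate}
\end{theorem}

For $d=3$, part (1) covers all $n\ge200$. In \cite{BBK}, the higher order Tur\'an inequality for $n\ge33$ was proved analytically for $n\ge9.4\cdot10^9$, checked from the generating function for $n\le10^3$, and verified in between with about $4.5$ years of CPU time. That last computation is therefore no longer needed. In part (2), hyperbolicity is destroyed by the alternating second term of the exact formula. The same mechanism appears in Odlyzko's work \cite{Od} on differences of $p(n)$.

Our method is to write the main term as a Laplace integral, and to express its remainder exactly through the singularities of the integrand. This idea is familiar from exponential asymptotics; see Berry--Howls \cite{BH} and Boyd \cite{Bo}.

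Section \ref{S2} collects the results that we quote. Section \ref{S3} treats the main term of the exact formula, and Section \ref{S4} the other terms. Section \ref{S5} contains the proofs of our results on the expansion, and Section \ref{S6} that of Theorem \ref{T5}.

\section{Preliminary considerations}\label{S2}

For $\gcd(h,k)=1$, choose $h'$ with $hh'\equiv-1\pmod k$. With $\nu_\eta$ the multiplier of Dedekind's $\eta$-function, set
\[
K_k(n,r):=e^{\frac{3\pi i}4}(-1)^r\sum_{\substack{0\le h<k\\ \gcd(h,k)=1}}\nu_\eta\begin{pmatrix}h'&-\frac{hh'+1}k\\ k&-h\end{pmatrix}^{-1}e^{\frac{\pi i}{12k}\left(-(24n+1)h+(12r^2+12r+1)h'\right)}.
\]
For $k=1$ and $k=2$ one may take $h'=h$, and the multiplier is then $e^{-\pi i/4}$. Hence
\begin{equation}\label{K}
|K_k(n,r)|\le k,\qquad K_1(n,r)=(-1)^{r+1},\qquad K_2(n,r)=(-1)^{n+r+1+\frac{r(r+1)}2}.
\end{equation}

\begin{theorem}[{\cite[Theorem 1.3]{BN}, in the form of \cite[Theorem 2.1]{BBK}}]\label{exact}
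For $n\in\N$, we have
\begin{multline*}
u(n)=\frac{\pi}{2^{\frac34}\sqrt3(24n+1)^{\frac34}}\sum_{k\ge1}\sum_{r=0}^{2k-1}\frac{K_k(n,r)}{k^2}\\
\times\int_{-1}^1\left(1-y^2\right)^{\frac34}\cot\left(\frac\pi{2k}\left(\frac y{\sqrt6}-r-\frac12\right)\right)I_{\frac32}\left(\frac{z_n}k\sqrt{1-y^2}\right)dy.
\end{multline*}
\end{theorem}

Throughout, we use
\[
\beta:=\frac\pi{\sqrt6},\qquad\rho:=\sqrt{\frac32},\qquad\kappa:=\frac{\pi^2}{9\sqrt2},\qquad x:=2\pi\sqrt{\frac n3}.
\]
The prefactor in \eqref{defR} is then $\kappa e^xx^{-5/2}$, and $G_Mn^{-M/2}=\Gamma(M+\frac12)(\rho x)^{-M}$. The variables $y,w,\zeta$ are always related by $w=1-\zeta$ and $y^2=1-w^2=\zeta(2-\zeta)$.

For an even entire function $g$, define (with $w\ge0$)
\begin{equation}\label{defT}
T_g(z):=\frac{2\pi^2}{9z^3}\int_0^1\frac{g(y)}{\cos(\beta y)}\bigl(zw\cosh(zw)-\sinh(zw)\bigr)\,dy.
\end{equation}
With $\omega_r:=\frac{\pi(2r+1)}{2k}$, let
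\[
g_{k,n}(y):=-\frac1{2k^2}\sum_{r=0}^{2k-1}K_k(n,r)\frac{\sin(\omega_r)\cos(\beta y)}{\cos(\beta y/k)-\cos(\omega_r)}.
\]
This is a polynomial in $\cos(\beta y/k)$, because of the Chebyshev factorization
\begin{equation}\label{cheb}
\cos(\beta y)=2^{k-1}\prod_{r=0}^{k-1}\bigl(\cos(\beta y/k)-\cos(\omega_r)\bigr).
\end{equation}
By \eqref{K}, we have $g_{1,n}=1$ and $g_{2,n}(y)=(-1)^n\cos(\beta y/2)/\sqrt2$.

The cotangent in Theorem \ref{exact} has even part $-\sin(\omega_r)/(\cos(\beta y/k)-\cos(\omega_r))$. Moreover, $I_{3/2}(v)=\sqrt{2/\pi}\,v^{-3/2}(v\cosh v-\sinh v)$. So the exact formula becomes
\begin{equation}\label{exact2}
u(n)=\sum_{k\ge1}k^{-\frac32}\,T_{g_{k,n}}\!\left(\frac{z_n}k\right).
\end{equation}
For $j\in\{1,2\}$, put
\[
f_j(\zeta):=\frac{(1-\zeta)^j}{\cos(\beta y)},\qquad F_j(\zeta):=\frac{f_j(\zeta)}{\sqrt{1-\zeta/2}},
\]
where the square root is cut along $[2,\infty)$. In \eqref{defT}, change the variable to $w$ and replace $w$ by $-w$ in the terms containing $e^{-zw}$. For $z>0$, this gives
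\begin{equation}\label{defS}
T_g(z)=\kappa e^zz^{-\frac52}S_g(z),\qquad S_g(z):=\sqrt z\int_0^2g(y)\left(F_2(\zeta)-\frac{F_1(\zeta)}z\right)e^{-z\zeta}\frac{d\zeta}{\sqrt\zeta}.
\end{equation}
Accordingly, with $[\zeta^m]$ denoting a Taylor coefficient at $0$, we define
\begin{equation}\label{defB}
B_{k,n}(m):=\Gamma\!\left(m+\tfrac12\right)[\zeta^m]\bigl(g_{k,n}(y)F_2(\zeta)\bigr)-\Gamma\!\left(m-\tfrac12\right)[\zeta^{m-1}]\bigl(g_{k,n}(y)F_1(\zeta)\bigr).
\end{equation}
For $k=1$, that is $g=1$, we simply write $T$, $S$, and $B(m)$. One computes
\begin{equation}\label{B012}
B(0)=\sqrt\pi,\quad B(1)=\sqrt\pi\left(\frac{\pi^2}{12}-\frac{15}8\right),\quad B(2)=\sqrt\pi\left(\frac{105}{128}-\frac{35\pi^2}{96}+\frac{5\pi^4}{288}\right).
\end{equation}

In Section \ref{S6} we need two classical results. The first is due to P\'olya \cite{Po} (see also \cite{CP}), and the second to Laguerre and P\'olya--Schur (see \cite[Chapter VIII]{Le}).

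\begin{lemma}\label{classical}\leavevmode
\begin{enumerate}
\item Let $h$ be positive, strictly increasing, and integrable on $(0,1)$. Then all zeros of $\xi\mapsto\int_0^1h(w)\sin(\xi w)\,dw$ are real and simple. There is exactly one in each interval $(k\pi,(k+1)\pi)$ with $k\in\N$, and there is no other positive zero.
\item Let $\gamma_j=\lambda^j\prod_k(1+j/\alpha_k)$ with $\lambda,\alpha_k>0$ and $\sum1/\alpha_k<\infty$. Then
\begin{equation}\label{LP}
\sum_{j\ge0}\gamma_j\frac{t^j}{j!}=e^{ct}\prod_{k\ge1}(1+b_kt)\qquad\text{with }c,b_k\ge0,\quad\sum b_k<\infty.
\end{equation}
The Jensen polynomials of any sequence satisfying \eqref{LP} are hyperbolic.
\end{enumerate}
\end{lemma}

\section{The main term}\label{S3}

\begin{lemma}\label{Tbound}
On $(0,\infty)$, the function $T$ is positive and increasing, and $S\le\sqrt\pi$.
\end{lemma}

\begin{proof}
By \eqref{defT}, $T$ is a power series in $z^2$ with positive coefficients. Since $2(v\cosh v-\sinh v)\le ve^v$ for $v\ge0$, we have $S(z)\le\sqrt z\int_0^1F_2(\zeta)e^{-z\zeta}\zeta^{-1/2}d\zeta$. Finally, $F_2\le1$ on $[0,1]$, because
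\[
w^2\left(\tfrac{1+w}2\right)^{-\frac12}\le w^{\frac74}=\left(1-y^2\right)^{\frac78}\le1-\tfrac78y^2\le\cos(\beta y).\qedhere
\]
\end{proof}

The poles of $F_j$ are simple. They are the points $p=1\pm i\tau_\ell$, where $\ell\in\N$ is odd and $\tau_\ell:=\sqrt{\rho^2\ell^2-1}$. At these points,
\begin{equation}\label{res}
|p|=|2-p|=\rho\ell\le\sqrt3\,\tau_\ell,\qquad|\Res_pF_j|=\frac3\pi\sqrt{\frac{2\ell}\rho}\,\tau_\ell^{j-1}.
\end{equation}
The poles closest to $0$ are $\rho e^{\pm i\theta}$, and the residue of $F_2$ at $\rho e^{i\theta}$ is $\frac{3i}{\pi\sqrt\rho}e^{i\theta/2}$.

\begin{lemma}\label{cauchy}
Let $j\in\{1,2\}$ and $L\ge j+1$. If $\im\zeta>0$ and $\zeta$ is not a pole, then $F_j(\zeta)$ minus its Taylor polynomial of degree $L-1$ equals $P_{j,L}(\zeta)+Q_{j,L}(\zeta)$, where
\[
P_{j,L}(\zeta):=-\sum_p\left(\frac\zeta p\right)^L\frac{\Res_pF_j}{p-\zeta},\qquad
Q_{j,L}(\zeta):=\frac{\zeta^L}\pi\int_2^\infty\frac{f_j(t)}{\sqrt{t/2-1}}\,\frac{dt}{t^L(t-\zeta)}.
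\]
\end{lemma}

\begin{proof}
For large $K\in\N$, apply the residue theorem to $t\mapsto\zeta^LF_j(t)/(t^L(t-\zeta))$ in the region $|t(2-t)|<6K^2$, slit along $[2,\infty)$. The secant is uniformly bounded on the circles of radius $\pi K$. So the outer boundary contributes $O(K^{j-L-1/2})$, which tends to $0$. The jump of $F_j$ across the slit is $2if_j(t)/\sqrt{t/2-1}$.
\end{proof}

Set $r_M(z):=S(z)-\sum_{m<M}B(m)z^{-m}$.

\begin{proposition}\label{rM}\leavevmode
\begin{enumerate}
\item For $M\in\N_0$ and $z\ge3.7$, we have $|r_M(z)|\le5.3\,\Gamma(M+\frac12)(\rho z)^{-M}$. Moreover, $|B(M)|\le5.3\,\Gamma(M+\frac12)\rho^{-M}$.
\item Uniformly for $M\ge3$ and $z>0$, we have
\[
r_M(z)=-c_0\,\Gamma\!\left(M+\tfrac12\right)(\rho z)^{-M}\left(\Omega_M\!\left(\frac M{\rho z}\right)+O\!\left(M^{-\frac12}\right)\right).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Let $M\ge3$ and $z>0$, and write $U:=\Gamma(M+\frac12)(\rho z)^{-M}$. In the sector $0<\arg\zeta\le\frac\theta2$, the $F_j$ are holomorphic and grow at most polynomially at infinity. Their boundary values on $(2,\infty)$ are purely imaginary. Hence $S(z)$ is the real part of the expression in \eqref{defS} with the integral taken along the ray $\arg\zeta=\frac\theta2$. Lemma \ref{cauchy} now gives the exact formula
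\[
r_M(z)=\re\ \sqrt z\int_0^{\infty e^{i\theta/2}}\left(P_{2,M}-\frac{P_{1,M-1}}z+Q_{2,M}-\frac{Q_{1,M-1}}z\right)e^{-z\zeta}\frac{d\zeta}{\sqrt\zeta}.
\]

(1) For the terms $P$, rotate the path back to the positive real axis, where $|p-\zeta|\ge\tau_\ell$. By \eqref{res}, they contribute at most
\begin{equation}\label{poles}
\frac6\pi\sqrt{\frac2\rho}\left(1+\frac{\sqrt3}{M-\frac12}\right)\sum_{\ell\text{ odd}}\ell^{\frac12-M}\;U\le4.57\,U.
\end{equation}
The terms $Q$ are holomorphic in the upper half-plane. For them, rotate to $\arg\zeta=\frac\pi4$, where $|t-\zeta|\ge t/\sqrt2$. For $t\ge2$ and $v:=t(t-2)$, we have $|f_j(t)|\le(1+v)/\cosh(\beta\sqrt v)\le2/\beta^2$. Also,
\[
\frac1\pi\int_2^\infty\frac{t^{-L-1}\,dt}{\sqrt{t/2-1}}=\binom{2L}L8^{-L}.
\]
So the terms $Q$ contribute at most
\begin{equation}\label{cut}
\frac{12}{\pi^2}\,2^{\frac34}\left(\frac{\sqrt3}2\right)^M\left(\binom{2M}M4^{-M}+\frac{\sqrt2}{M-\frac12}\binom{2M-2}{M-1}4^{1-M}\right)U\le0.70\,U.
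\end{equation}
In \eqref{poles} and \eqref{cut}, the factor in front of $U$ decreases in $M$, and we evaluated it at $M=3$. This bounds $r_M$ for $M\ge3$, and letting $z\to\infty$ bounds $B(M)$.

For $M=2,1,0$, equation \eqref{B012} shows that $|B(M)|\rho^M/\Gamma(M+\frac12)$ is at most $2.18$, $2.58$, $1$, respectively. The claim follows for these $M$, in this order, from $r_M=B(M)z^{-M}+r_{M+1}$ and $\rho z\ge4.5$.

(2) By the same estimates, everything except the two terms of $P_{2,M}$ with $\ell=1$ contributes $O(U/M)$. For $\zeta>0$, these two terms add up to $-c_0(\zeta/\rho)^M\Omega_M(\zeta/\rho)$. Their contribution is therefore $-c_0U\,\mathbb E[\Omega_M(V/(\rho z))]$, where $V$ has the gamma distribution with parameter $M+\frac12$. Uniformly in $M$ and $t\ge0$,
\begin{equation}\label{Om}
\Omega_M(t)\ll(1+t)^{-1},\qquad\Omega_M'(t)\ll(1+t)^{-2}.
\end{equation}
Thus replacing $V$ by $M$ changes the expectation by $O(\mathbb E|\log(V/M)|)=O(M^{-1/2})$.
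\end{proof}

We next pass from powers of $z:=z_{n+s}$ to powers of $n$. Note that $z\ge z_1>3.7$, and that $z^2=x^2+a^2$ with $a:=2\pi\sqrt{\sigma/3}$. In terms of $\varepsilon:=1/x$, define
\[
\psi(\varepsilon):=z-x=\frac{\sqrt{1+a^2\varepsilon^2}-1}\varepsilon,\qquad
\varphi_m(\varepsilon):=e^{z-x}\left(\frac xz\right)^{m+\frac52}=e^{\psi(\varepsilon)}\left(1+a^2\varepsilon^2\right)^{-\frac m2-\frac54}.
\]
The function $\psi=a^2/(z+x)$ increases in $\varepsilon$, is at most $a$, and satisfies $e^{\psi(\varepsilon)}\le E(n,s)$. Set
\begin{equation}\label{defA}
A_s(m):=\left(\frac{\sqrt3}{2\pi}\right)^m\sum_{k=0}^mB(k)\,[\varepsilon^{m-k}]\varphi_k(\varepsilon),\qquad
\widetilde R_M:=\frac{T(z)}{\kappa e^xx^{-\frac52}}-\sum_{m<M}\frac{A_s(m)}{n^{\frac m2}}.
\end{equation}
By uniqueness of asymptotic expansions, Theorem \ref{T2} shows that these $A_s(m)$ are those of \cite{BBK}.

\begin{proposition}\label{reexp}\leavevmode
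\begin{enumerate}
\item For $n\in\N$ and $s,M\in\N_0$, we have $|\widetilde R_M|\le5.3\,E(n,s)W_M(s)G_Mn^{-M/2}$.
\item Uniformly for $n,M\in\N$, we have $\widetilde R_M=-c_0G_Mn^{-M/2}\bigl(\Omega_M(\frac M{\rho x})+O_s(M^{-1/2})\bigr)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\varphi_{m,k}$ be $\varphi_m$ minus its Taylor polynomial of degree $k-1$ at $0$. Then
\begin{equation}\label{split}
\widetilde R_M=\sum_{m<M}B(m)\varepsilon^m\varphi_{m,M-m}(\varepsilon)+\varphi_0(\varepsilon)r_M(z).
\end{equation}

(1) The representation
\[
\psi(\varepsilon)=\frac{a^2}\pi\int_{-1}^1\frac{\varepsilon\sqrt{1-t^2}}{1+iat\varepsilon}\,dt
\]
shows that $|\psi^{(k)}|/k!\le a^{k+1}/2$ on the real line for $k\ge1$. For real $\varepsilon$, we also have
\[
\left(1+a^2\varepsilon^2\right)^{-\frac m2-\frac54}=(1+ia\varepsilon)^{-\frac m2-\frac14}(1-ia\varepsilon)^{-\frac m2-\frac14}\re\frac1{1+ia\varepsilon}.
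\]
Hence, for $0\le\varepsilon'\le\varepsilon$, the Taylor series of $\varphi_m(\varepsilon'+\eta)$ in $\eta$ is majorized coefficientwise by
\[
E(n,s)\,(1-a\eta)^{-m-\frac32}\exp\left(\frac{a^2\eta}{2(1-a\eta)}\right).
\]
Writing $(\alpha)_l$ for the rising factorial, Lagrange's form of the remainder yields
\[
|\varphi_{m,k}(\varepsilon)|\le E(n,s)\,\varepsilon^k\sum_{j+l=k}\frac{(a^2/2)^ja^l\left(m+j+\frac32\right)_l}{j!\,l!}.
\]
We insert this and Proposition \ref{rM}(1) into \eqref{split}, counting the last term as $m=M$. This gives
\[
|\widetilde R_M|\le5.3\,E(n,s)(\rho x)^{-M}\sum_{m+j+l=M}\frac{(\rho a^2/2)^j(\rho a)^l}{j!\,l!}\,\Gamma\!\left(m+\tfrac12\right)\left(m+j+\tfrac32\right)_l.
\]
For $m+j+l=M$, we have
\[
\frac{\Gamma(m+\frac12)(m+j+\frac32)_l}{\Gamma(M+\frac12)}=\frac{M+\frac12}{(M-l+\frac12)(m+\frac12)_j}\le\frac{2l+1}{(\frac12)_j}=(2l+1)\frac{4^jj!}{(2j)!}.
\]
The claim follows, since $\rho a=\pi\sqrt{2\sigma}$ and $2\rho a^2=8\pi^2\sigma/\sqrt6$.

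(2) By (1), we may assume that $M$ is large in terms of $s$. For $\varepsilon'\ge0$ and $|\eta|\le M^{-1/2}$, we have $\re(1+a^2(\varepsilon'+\eta)^2)\ge1-a^2/M$ and $\psi(\varepsilon'+\eta)=O_s(1)$. Thus $\varphi_m(\varepsilon'+\eta)=O_s(1)$ for $m\le M$, and Cauchy's estimate gives $\varphi_{m,k}(\varepsilon)\ll_sM^{k/2}\varepsilon^k$. By concavity of the logarithm,
\begin{equation}\label{gam}
\log\frac{\Gamma(M+\frac12)}{\Gamma(M-k+\frac12)}\ge\int_{M-k}^M\log t\,dt\ge k\log\frac Me\qquad(0\le k\le M).
\end{equation}
So the sum in \eqref{split}, divided by $G_Mn^{-M/2}$, is $\ll_s\sum_{k\ge1}(e\rho/\sqrt M)^k\ll M^{-1/2}$.

By Proposition \ref{rM}(2), the last term of \eqref{split} equals
\[
-c_0G_Mn^{-\frac M2}\varphi_M(\varepsilon)\left(\Omega_M\!\left(\frac M{\rho z}\right)+O\!\left(M^{-\frac12}\right)\right).
\]
Here $\varphi_M(\varepsilon)-1\ll_s\min\{1,x^{-1}+Mx^{-2}\}$, while $\Omega_M(\frac M{\rho z})\ll_s\min\{1,x/M\}$ by \eqref{Om}. The product of these bounds is $O(M^{-1/2})$, as one sees by separating $x\le\sqrt M$ and $x>\sqrt M$. Finally, \eqref{Om} and $z/x=1+O_s(x^{-2})$ give $\Omega_M(\frac M{\rho z})-\Omega_M(\frac M{\rho x})\ll_sM^{-1}$.
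\end{proof}

\section{The terms $k\ge2$}\label{S4}

Let $\Lambda_k:=(4+2\log k)/\pi$.

\begin{lemma}\label{gk}
We have $|g_{k,n}(y)|\le\Lambda_k$ for $y\in[0,1]$, and $|g_{k,n}(y)|\le\Lambda_k\cosh(\beta|y|)$ for $y\in\mathbb C$.
\end{lemma}

\begin{proof}
The quotient $\cos(\beta y)/(\cos(\beta y/k)-\cos\omega_r)$ is the product \eqref{cheb} with one factor omitted. On $[0,1]$ all factors are positive and decreasing, as $\beta<\frac\pi2$. So there the quotient is at most $1/(1-\cos\omega_r)$. For complex $y$, we use $|\cos(\beta y/k)-\cos\omega|\le\cosh(\beta|y|/k)-\cos\omega$ in each factor. This bounds the quotient by $\cosh(\beta|y|)/(1-\cos\omega_r)$. Both claims now follow from \eqref{K} and
\[
\frac1{2k}\sum_{r=0}^{2k-1}\frac{|\sin\omega_r|}{1-\cos\omega_r}=\frac1k\sum_{r=0}^{k-1}\cot\frac{\omega_r}2\le\frac4\pi\sum_{r=0}^{k-1}\frac1{2r+1}\le\Lambda_k.\qedhere
\]
\end{proof}

\begin{lemma}\label{Sk}
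For $k,n,M\in\N$ and $v\ge1$, we have, with an absolute implied constant,
\[
S_{g_{k,n}}(v)-\sum_{m<M}B_{k,n}(m)v^{-m}\ll\Lambda_k\left(\Gamma\!\left(M+\tfrac12\right)v^{-M}+e^{-v}\right).
\]
\end{lemma}

\begin{proof}
The range $1\le\zeta\le2$ contributes $O(\Lambda_ke^{-v})$ to \eqref{defS}. On the disc $|\zeta|\le1.2<\rho$, the function $g_{k,n}F_j$ is holomorphic and $O(\Lambda_k)$, by Lemma \ref{gk}. So the absolute values of its Taylor coefficients have sum $O(\Lambda_k)$. It follows, for every $L\ge0$, that $\mathbf 1_{[0,1]}g_{k,n}F_j$ differs from the Taylor polynomial of degree $L-1$ by $O(\Lambda_k\zeta^L)$ on all of $(0,\infty)$. Use this with $(j,L)=(2,M)$ and $(1,M-1)$, and integrate.
\end{proof}

\begin{lemma}\label{tail}
For $n\in\N$ and $z=z_n$, we have $|u(n)-T(z)|\le42.7\,\kappa z^{-5/2}e^{z/2}$ and
\[
u(n)-T(z)=(-1)^n\sqrt{2\pi}\,\kappa z^{-\frac52}e^{\frac z2}\left(1+O\!\left(z^{-1}\right)\right).
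\]
\end{lemma}

\begin{proof}
The kernel in \eqref{defT} is positive, so $|T_g|\le T\cdot\max_{[0,1]}|g|$. By convexity,
\[
\sum_{k\ge3}\Lambda_kk^{-\frac32}\le\frac1\pi\int_{5/2}^\infty(4+2\log t)\,t^{-\frac32}dt<4.
\]
By Lemmas \ref{Tbound} and \ref{gk}, the terms $k\ge3$ of \eqref{exact2} therefore contribute at most $4T(z/3)$. The term $k=2$ contributes at most $\frac14T(z/2)$. The first claim follows from Lemma \ref{Tbound}, since $\frac{17}4\cdot2^{5/2}\sqrt\pi<42.7$. For the second, apply Lemma \ref{Sk} with $M=1$ to the term $k=2$, noting that $B_{2,n}(0)=(-1)^n\sqrt{\pi/2}$.
\end{proof}

\section{Proof of Theorems \ref{T1}, \ref{T2}, \ref{T3}, and \ref{T4}, and of Corollary \ref{C}}\label{S5}

\begin{proof}[Proof of Theorems \ref{T2} and \ref{T3}]
With $z=z_{n+s}$, we have
\[
R_M(n,s)=\widetilde R_M+\frac{u(n+s)-T(z)}{\kappa e^xx^{-\frac52}}.
\]
Apply Proposition \ref{reexp} and Lemma \ref{tail}. The factor $e^{(z-x)/2}(x/z)^{5/2}$ that arises is at most $\sqrt{E(n,s)}$, and it equals $1+O_s(n^{-1/2})$.
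\end{proof}

To compare the two terms, let $M\ge1$ and $t:=\frac\pi M\sqrt{\frac n3}$. Then
\begin{equation}\label{ratio}
\frac{e^{-\pi\sqrt{n/3}}}{G_Mn^{-M/2}}=\frac{(M/e)^M}{\Gamma(M+\frac12)}\left(\sqrt6\,te^{1-t}\right)^M.
\end{equation}
The first factor on the right is at most $1/\sqrt\pi$ by \eqref{gam}, and it tends to $1/\sqrt{2\pi}$. The condition $n\ge c_*M^2$ means $t\ge t_*$.

\begin{proof}[Proof of Theorem \ref{T1}]
We have $E(n,0)\le1.0785$ and
\[
W_M(0)\le\left(1+\frac\pi{\sqrt3}\right)e^{\frac\pi{\sqrt{12}}}\cosh\left(\frac\pi{54^{1/4}}\right)<12.2.
\]
So Theorem \ref{T2} gives the first claim. The second follows from \eqref{ratio} and $70+45/\sqrt\pi<96$; for $M=0$, use $G_0=\sqrt\pi$ instead of \eqref{ratio}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
(1) Multiply the formula of Theorem \ref{T3} by $n^{M/2}$ and let $n\to\infty$. For the remaining claims, note that $C_s(M,\nu)\ge|A_s(M)|$ for every $\nu$, and that at least one of $|\sin((M\pm\frac12)\theta)|$ is at least $\sin\frac\theta2$.

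(2) Let $c\ge c_*$. The upper bound follows from Theorem \ref{T2} and \eqref{ratio}. For the lower bound, use Theorem \ref{T3} with $n\to\infty$ and with $n=\lceil2cM^2\rceil$, where \eqref{ratio} is $o(1)$. This gives
\[
C_s\!\left(M,cM^2\right)\ge c_0G_M\left(\max\left\{|\Omega_M(0)|,\left|\Omega_M\!\left(\tfrac1{2\pi\sqrt c}\right)\right|\right\}+o(1)\right).
\]
The maximum is bounded away from $0$, by the last observation in (1).

If $c<c_*$, then we can choose $n\ge cM^2$ such that $t$ tends to a limit in $(1,t_*)$. Then \eqref{ratio} grows exponentially, and Theorem \ref{T3} gives the claim.

(3) The function $te^{1-t}$ attains its maximum $1$ only at $t=1$. Hence the supremum over $n$ of $n^{M/2}$ times the absolute value of the second term in Theorem \ref{T3} is asymptotic to $6^{M/2}G_M$. The first term contributes $O_s(G_M)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T4}]
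Let $z=z_n$. The $k$-th term of \eqref{exact2} is $\kappa z^{-5/2}ke^{v}S_{g_{k,n}}(v)$ with $v=z/k$. For $k\le z$, apply Lemma \ref{Sk} with $M=\lfloor v\rfloor+1$, so that $\Gamma(M+\frac12)v^{-M}\ll e^{-v}$. For $k>z$, bound the term by $\Lambda_kk^{-3/2}T(1)$. The total error is
\[
\ll z^{-\frac52}\sum_{k\le z}k\Lambda_k+\sum_{k>z}\Lambda_kk^{-\frac32}\ll z^{-\frac12}\log z.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{T5}}\label{S6}

We first show that sequences satisfying \eqref{LP} keep hyperbolic Jensen polynomials under small perturbations. We then check that the main term is such a sequence, and compare it with $u(n)$.

\subsection{Stability of hyperbolicity}
Let $e_d$ denote the $d$-th elementary symmetric polynomial. Proving Newton's inequalities by sums of squares is classical (see \cite[Chapter II]{HLP}). We need the following quantitative form.

\begin{lemma}\label{newton}
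For real $a_1,\dots,a_K$ and $d\in\N$, we have
\[
e_d(a)^2-e_{d-1}(a)e_{d+1}(a)\ge\frac{e_d(a_1^2,\dots,a_K^2)}{d+1}.
\]
\end{lemma}

\begin{proof}
On the left, a monomial with $d-j$ squared and $2j$ simple variables has coefficient $\binom{2j}j-\binom{2j}{j-1}=\frac1{j+1}\binom{2j}j$. Let $A,A'$ run through the $d$-element sets of indices, and put $a_A:=\prod_{k\in A}a_k$. Then the left-hand side equals
\[
\sum_{A,A'}a_Aa_{A'}\int_0^1t^{d-|A\cap A'|}\,dt=\sum_{|I|\le d}\Bigl(\sum_{A\supseteq I}a_A\Bigr)^2\int_0^1t^{d-|I|}(1-t)^{|I|}\,dt,
\]
since $t^{d-|A\cap A'|}=\sum_{I\subseteq A\cap A'}t^{d-|I|}(1-t)^{|I|}$. Now keep only the terms with $|I|=d$.
\end{proof}

Suppose that a positive sequence $\gamma$ satisfies \eqref{LP} and $\gamma_0=\gamma_1=1$. Taking logarithms in \eqref{LP} shows that
\begin{equation}\label{power}
\delta^2:=\sum b_k^2=1-\gamma_2,\qquad p_3:=\sum b_k^3=\frac{\gamma_3-3\gamma_2+2}2.
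\end{equation}

\begin{proposition}\label{stable}
Assume that $\delta>0$ and $\vartheta:=(dp_3^2/\delta^6)^{1/3}<1$. If real numbers $\varepsilon_0,\dots,\varepsilon_d\in(-1,1)$ satisfy
\begin{equation}\label{crit}
\max_j|\varepsilon_j|^{\frac2d}<\left(\frac{d!}{d+1}\right)^{\frac1d}\frac{(1-\vartheta)\delta^2}{(2+d\delta)^2},
\end{equation}
then $\sum_{j=0}^d\binom dj\gamma_j(1+\varepsilon_j)X^j$ has $d$ distinct real zeros.
\end{proposition}

\begin{proof}
By H\"older's inequality, any $d$ of the numbers $b_k^2$ have sum at most $d^{1/3}p_3^{2/3}=\vartheta\delta^2$. Choosing $d$ distinct indices one after another, we obtain $d!\,e_d(b_1^2,b_2^2,\dots)\ge((1-\vartheta)\delta^2)^d$.

The reversed Jensen polynomials $H_m(X):=\sum_j\binom mj\gamma_jX^{m-j}$ are hyperbolic. They satisfy $H_m'=mH_{m-1}$ and
\[
\sum_{m\ge0}H_m(X)\frac{t^m}{m!}=\lim_{K\to\infty}\left(1+\frac{(X+c)t}K\right)^K\prod_{k\le K}(1+b_kt).
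\]
Let $X$ be a zero of $H_{d+1}$. Letting $K\to\infty$ in Lemma \ref{newton}, we find
\begin{equation}\label{lower}
H_d(X)^2\ge\frac{d!}{d+1}\left((1-\vartheta)\delta^2\right)^d.
\end{equation}
In particular, the $d+1$ zeros of $H_{d+1}$ are simple, and $H_d$ alternates in sign on them.

Summing over these zeros, we have $\sum(X+1)=0$ and $\sum(X+1)^2=d(d+1)\delta^2$. By Cauchy--Schwarz, each zero therefore satisfies $|X+1|\le d\delta$. Moreover, $\gamma_j\le1$, since \eqref{LP} is majorized by $e^t$. Thus, at each zero,
\[
\Bigl|\sum_j\tbinom dj\gamma_j\varepsilon_jX^{d-j}\Bigr|\le(2+d\delta)^d\max_j|\varepsilon_j|<|H_d(X)|,
\]
by \eqref{crit} and \eqref{lower}. So the reversal of the perturbed polynomial changes sign $d$ times.
\end{proof}

\subsection{The zeros of the main term}

\begin{lemma}\label{zeros}
We have $T(z)=T(0)\prod_{k\ge1}(1+z^2/\xi_k^2)$, where $k\pi<\xi_k<(k+2)\pi$.
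\end{lemma}

\begin{proof}
By \eqref{defT}, we have $T(z)=\frac{2\pi^2}{9z}V'(z)$, where
\[
V(z):=\frac1z\int_0^1h(w)\sinh(zw)\,dw,\qquad h(w):=\frac w{y\cos(\beta y)}.
\]
The partial fraction expansion of the tangent gives $v\tan v\le v^2/(1-4v^2/\pi^2)$ for $0\le v<\frac\pi2$. Hence, for $0<y<1$,
\[
y\frac{d}{dy}\log h=\beta y\tan(\beta y)-\frac1{1-y^2}\le\frac{\beta^2y^2}{1-\frac23y^2}-\frac1{1-y^2}<0.
\]
The last step holds because $\beta^2Y^2-(\beta^2+\frac23)Y+1$ has negative discriminant. So $h$ is strictly increasing in $w$, and Lemma \ref{classical}(1) locates the zeros of $V$. As a function of $z^2$, $V$ is entire of order $\frac12$, with simple negative zeros. By Hadamard's theorem, its derivative has exactly one zero between any two consecutive ones, and no others. A second application of Hadamard's theorem gives the product.
\end{proof}

From now on, let $n\ge190$, so that $x>50$. Put $Z:=z_{n+1}$, $\lambda:=T(z_n)/T(Z)$, and $q_k:=\frac{4\pi^2}3(Z^2+\xi_k^2)^{-1}\in(0,1)$. By Lemma \ref{zeros},
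\begin{equation}\label{gamma}
\gamma_j:=\frac{\lambda^jT(z_{n+j})}{T(z_n)}=\lambda^j\prod_k\left(1+\frac{jq_k}{1-q_k}\right)=\prod_k\bigl(1+(j-1)q_k\bigr)(1-q_k)^{j-1}.
\end{equation}
This sequence has $\gamma_0=\gamma_1=1$, and it satisfies \eqref{LP} by Lemma \ref{classical}(2).

\begin{lemma}\label{delta}
For this sequence, we have $32x^{-3}\le\delta^2\le44x^{-3}$ and $\vartheta^3\le7d/x$. Moreover, $\delta^2\sim\frac{4\pi^4}9x^{-3}$ as $n\to\infty$.
\end{lemma}

\begin{proof}
Let $\mu:=\sum q_k^2$. Comparison with $\int_0^\infty(Z^2+\pi^2t^2)^{-2}dt=\frac1{4Z^3}$ gives
\[
\frac{4\pi^4}{9Z^3}\left(1-\frac{12}Z\right)\le\mu\le\frac{4\pi^4}{9Z^3}.
\]
Since $\gamma_2=\prod(1-q_k^2)$, we have $\mu(1-\frac\mu2)\le\delta^2\le\mu$. The claims on $\delta$ follow, using $50<x\le Z\le1.003x$. Next,
\[
\gamma_3=\prod\left(1-3q_k^2+2q_k^3\right)\le1-3\mu+2\sum q_k^3+\tfrac92\mu^2.
\]
So \eqref{power} gives $p_3\le\mu(\frac{4\pi^2}{3Z^2}+\frac94\mu)$, and therefore
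\[
\frac{p_3^2}{\delta^6}\le\frac4Z\left(1+\frac{3\pi^2}{4Z}\right)^2\left(1-\frac{12}Z\right)^{-1}\left(1-\frac\mu2\right)^{-3}\le\frac7x.\qedhere
\]
\end{proof}

\subsection{Completing the proof of Theorem \ref{T5}}
Write $u(n+j)=T(z_{n+j})(1+\varepsilon_j)$, $v_j:=\gamma_j(1+\varepsilon_j)$, and $L:=x/d$. Then
\[
J_u^{d,n}(\lambda X)=T(z_n)\sum_{j=0}^d\binom djv_jX^j.
\]
For $z\ge50$, Proposition \ref{rM}(1) with $M=1$ gives $S(z)\ge1.69$. Hence $|\varepsilon_j|\le26e^{-x/2}$, by Lemma \ref{tail}.

\begin{proof}[Proof of Theorem \ref{T5}(1)]
Let $L_0:=\log n+\log\log n+10$. The quotient $x/L_0$ increases for $n\ge3$, and is less than $3$ at $n=190$. So the hypothesis forces $n>190$ and $L\ge L_0>16.9$. Lemma \ref{delta} now gives $\vartheta\le\frac34$ and $(2+d\delta)^2\le5$. Since $d!/(d+1)\ge(d/4)^d$, the right-hand side of \eqref{crit} is at least
\[
\frac d4\cdot\frac14\cdot\frac{32}{5x^3}\ge\frac1{33Ln}.
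\]
The left-hand side is at most $26^{2/3}e^{-L}<9e^{-L}$. It thus suffices that $e^L/L>297n$. This holds because $L_0\le4\log n$, so that $e^L/L\ge e^{L_0}/L_0\ge e^{10}n/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T5}(2)]
Fix a real $\eta\ne0$, let $n\to\infty$, and take
\[
d:=\left\lfloor\frac x{\log n+\log\log n+\log\frac{12e}{\pi^2}+\eta}\right\rfloor.
\]
It suffices to show, for large $n$, that $J_u^{d,n}$ is hyperbolic if $\eta>0$ and is not hyperbolic if $\eta<0$. By Lemma \ref{delta}, we have $\vartheta\to0$, $d\delta\to0$, and
\begin{equation}\label{eL}
e^{-L}=\left(e^{-\eta}+o(1)\right)\frac{d\delta^2}{4e}.
\end{equation}
The left-hand side of \eqref{crit} is at most $(1+o(1))e^{-L}$, and its right-hand side is $(1+o(1))d\delta^2/(4e)$. This settles the case $\eta>0$.

Now let $\eta<0$. Uniformly for $0\le j\le d$, we have $z_{n+j}-x\to0$, and $\gamma_j\to1$ by \eqref{gamma} and $d^2\mu\to0$. So Lemma \ref{tail} gives $\gamma_j\varepsilon_j=(-1)^{n+j}(\sqrt2+o(1))e^{-x/2}$. Let $\Delta^k$ denote the $k$-th forward difference at $j=0$. Then, uniformly for $k\le d$,
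\[
\left|\Delta^k(\gamma\varepsilon)\right|=\left(\sqrt2+o(1)\right)2^ke^{-\frac x2}.
\]
On the other hand, $\sum_k\Delta^k\gamma\,t^k/k!=\prod_k(1+b_kt)e^{-b_kt}$ has modulus at most $e^{\delta^2|t|^2/2}$. Cauchy's estimate thus yields $|\Delta^k\gamma|\le k!\,(e\delta^2/k)^{k/2}$. For $k\in\{d-2,d-1,d\}$, we obtain, using \eqref{eL},
\[
\left|\Delta^k\gamma\right|^{\frac2d}\le(1+o(1))\frac{d\delta^2}e,\qquad\left|\Delta^k(\gamma\varepsilon)\right|^{\frac2d}=\left(e^{-\eta}+o(1)\right)\frac{d\delta^2}e.
\]
As $\eta<0$, it follows that $|\Delta^kv|\asymp2^de^{-x/2}$ for these three values of $k$. At the other end, $\Delta^0v\to1$, $\Delta^1v=O(e^{-x/2})$, and $\Delta^2v=-\delta^2+O(e^{-x/2})$.

Suppose that $J_u^{d,n}$ is hyperbolic. Then there are non-zero real numbers $h_1,\dots,h_d$ with
\[
\sum_{k=0}^d\binom dk\Delta^kv\;t^k=\sum_{j=0}^d\binom djv_jt^j(1-t)^{d-j}=v_0\prod_{j=1}^d(1+h_jt).
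\]
The three lowest coefficients give $\sum h_j^2\ll d^2\delta^2$, and the three highest give $\sum h_j^{-2}\ll d^2$. By Cauchy--Schwarz, $d^2\ll d^4\delta^2$. For large $n$, this contradicts $d\delta\to0$.
\end{proof}

\end{document}
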